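# Formulation of an optimal gravitational redshift test with the China Space Station laser link, and its extension below the ground-potential limit

Claude

*Autonomous unpublished manuscript*

**Abstract:** A recent simulation of the laser link of the China Space Station (CSS) reached a precision of $4.7\times10^{-6}$ on the redshift violation parameter $\alpha$ in 30 days. We derive an observation equation in which the reciprocal tropospheric delay cancels and ephemeris errors reduce to negligible terms. With the same clocks and model errors, and a link delay stable to 1 ps, its root-mean-square error is at most $1.67\times10^{-7}$, however the model errors are correlated in time. No estimator using one station can guarantee less than $1.64\times10^{-7}$, mainly because of the uncertainty of the ground potential. We then remove this obstacle by tying the station clock to sites distributed according to the harmonic measure of the orbit, or over a continental region. With 25 sites and stated tie accuracies, the bound becomes $7.0\times10^{-8}$. We also find that air dispersion acting on the Doppler-shifted return pulse imitates $\alpha\approx10^{-5}$ in pass-by-pass analyses. All results are analytical. Like the earlier simulation, these precision figures exclude a systematic frequency offset of the space clock, whose effect we give separately.

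## 1 Introduction

The Gravitational Red Shift (GRS) is tested by comparing clocks at different potentials and bounding the fractional deviation $\alpha$ from General Relativity. Gravity Probe A reached the $10^{-4}$ level [1], and two eccentric Galileo satellites gave $2.5\times10^{-5}$ [2] and $3.1\times10^{-5}$ [3]. A recent comparison of optical clocks on the ground reached $4.6\times10^{-5}$, with the geopotential already a limiting error [4].

Laser Time Transfer (LTT) was developed in the LASSO and T2L2 experiments [5,6]. Its theory in vacuum is known to orders $c^{-3}$ [7] and $c^{-4}$ [8]. Geršl [9] added refraction and wind for a non-dispersive atmosphere.

The CSS carries a Sr optical clock and a laser link (CLT) with a laboratory stability of 0.08 ps at 300 s and 0.8 ps at one day [10,11]. Xu et al. [11] differentiated the simulated clock difference within each of 142 passes and obtained $\alpha=(1.8\pm47)\times10^{-7}$, with the troposphere as the leading residual. For the microwave link, Shen et al. [12] forecast $5\times10^{-7}$ ($2.15\times10^{-7}$ in the preprint). Qin et al. [13] found the $10^{-7}$ level feasible with future optical frequency links, and identified the geopotential model as a key limit.

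This study determines, to within 2%, the best precision that one station can guarantee on the error budget of [11], and gives an estimator that attains it. It then constructs a test that goes below this limit and below the forecasts above.

Several ingredients are known. Connecting the clock phase across passes was studied for ACES by Savalle et al. [14] and Lachmann et al. [15]. Duchayne et al. [16] showed that orbit errors partly cancel for particular error models, whereas our bound covers arbitrary, mutually inconsistent position and velocity errors. Delay–Doppler coupling is familiar in frequency-comb links [17]. Harmonic measure is classical [18], and combining many sites is standard in height datum connection [19]. To our knowledge, the two-sided precision bound, the use of the orbit's harmonic measure in a GRS test, and the dispersive bias on $\alpha$ are new.

Section 2 derives the observation equations, Section 3 analyses their errors, Section 4 evaluates the precision, and Section 5 concludes.

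## 2 Methodology

Let $t$ be geocentric coordinate time. Ground station A records the emission and return times $\tau_e^A$ and $\tau_r^A$ of a pulse, and space station S records its detection time $\tau_b^S$. The first and last passes of the campaign are each reduced to one clock difference, at epochs $0$ and $T$. Brackets $\langle\cdot\rangle$ denote the mean over $[0,T]$, and a tilde denotes a modelled quantity. Potentials are positive.

### *2.1 LTT*

With $T_{AS}$ and $T_{SA}$ the uplink and downlink flight times, the space-minus-ground clock difference is

$$Y=\tau_b^S-\frac{\tau_e^A+\tau_r^A}{2}-C-\Delta t_b,\qquad C=\frac{T_{AS}-T_{SA}}{2} \tag{1}$$

where $\Delta t_b$ is the calibrated delay between reflection and onboard time stamping. Since $C$ is a few nanoseconds, its conversion to proper time changes it by less than $10^{-17}$ s.

Following [9], we work in the Earth-fixed frame, where both legs join the same two points: the station $\mathbf x_A$ and the reflection point $\mathbf x_S$. We assume geometrical optics with a single ray, and fields that are stationary during the round trip of at most 8 ms. The metric is

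$$ds^2=-N^2c^2(dt-\beta)^2+dl^2,\qquad \beta=\frac{(\boldsymbol\Omega\times\mathbf x)\cdot d\mathbf x}{c^2} \tag{2}$$

where $N$ is the lapse, $\boldsymbol\Omega$ is the Earth's angular velocity, and $\beta$ has relative corrections of order $10^{-9}$.

Let $n$ be an arbitrary three-dimensional, dispersive refractive index. By Fermat's principle, the uplink phase delay $P$ and group delay $F$ at frequency $\nu$ are

$$P(\nu,\beta)=\operatorname*{stat}_{\gamma:A\to S}\int_\gamma\left(\frac{n\,dl}{cN}+\beta\right),\qquad F(\nu,\beta)=\frac{\partial(\nu P)}{\partial\nu} \tag{3}$$

where "stat" denotes the stationary value over paths. To first order, a wind $\mathbf V$ adds the Fresnel drag term $-(nn_g-1)\mathbf V\cdot d\mathbf x/c^2$ to $\beta$, with $n_g$ the group index.

Reversing a path changes only the sign of $\beta$. The return pulse has frequency $\nu'\simeq\nu(1-2\dot D/c)$, where $D$ is the range. Therefore $T_{AS}=F(\nu,\beta)$ and $T_{SA}=F(\nu',-\beta)$, and

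$$C=\tfrac12\left[F(\nu,\beta)-F(\nu,-\beta)\right]+\tfrac12\left[F(\nu,-\beta)-F(\nu',-\beta)\right] \tag{4}$$

The first bracket is odd in $\beta$. The geometric, Shapiro and tropospheric delays contained in $F(\nu,0)$ thus cancel from it to all orders.

Let $\gamma_\nu$ be the ray for $\beta=0$. Stationarity gives $P(\nu,\beta)=P(\nu,0)+\int_{\gamma_\nu}\beta+O(\beta^2)$, so the first term of (4) is $\partial_\nu(\nu\int_{\gamma_\nu}\beta)+O(\beta^3)$. Along the straight chord and without wind, this equals $\boldsymbol\Omega\cdot(\mathbf x_A\times\mathbf x_S)/c^2$.

To first order in the Doppler shift, the second term of (4) is $(\dot D/c)\,\nu\partial_\nu F$. To first order in refractivity, $\nu\partial_\nu F=\kappa L/c$, where $L=\int(n_g-1)\,dl$ is the slant delay and $\kappa=\partial\ln(n_g-1)/\partial\ln\nu$. Hence

$$C=\frac{\boldsymbol\Omega\cdot(\mathbf x_A\times\mathbf x_S)}{c^2}+\frac{\kappa L\dot D}{c^2}+C_{atm} \tag{5}$$

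where $C_{atm}$ contains the effects of ray bending and wind on the integral of $\beta$. The second term is absent from the models of [9,11].

### *2.2 Test of GRS*

Let $U$ be the Earth's potential, $W$ the sum of $U$ and the tidal potential, and $\mathbf W$ the vector potential. As in [11], the parameter $\alpha$ multiplies $U$. In the non-rotating geocentric frame, the metric of [20] gives the clock rate

$$\frac{d\tau}{dt}=1-\frac{\Lambda+\alpha U}{c^2}+\frac{Q}{c^4} \tag{6}$$

where

$$\Lambda=W+\frac{v^2}{2},\qquad Q=\frac{W^2}{2}-\frac{3Wv^2}{2}-\frac{v^4}{8}+4\mathbf W\cdot\mathbf v \tag{7}$$

The clocks keep accumulating phase while the CSS is out of view. Integrating (6) over the whole campaign yields

$$\frac{c^2[Y(T)-Y(0)]}{T}=\alpha\,\Delta U-\langle\Lambda_S-\Lambda_A\rangle+\frac{\langle Q_S-Q_A\rangle}{c^2} \tag{8}$$

where $\Delta U=\langle U_A-U_S\rangle$.

For the Xi'an station, $U_A=6.2557\times10^7\ \mathrm{m^2/s^2}$ [11]. A mean orbital radius of 6771 km then gives $\Delta U=3.68\times10^6\ \mathrm{m^2/s^2}$, or $\Delta U/c^2=4.1\times10^{-11}$. The GRS signal is 106 μs in 30 days, compared with 12 ns in one pass. The $c^{-4}$ rate difference is about $-7\times10^{-19}$, or $2\times10^{-8}$ of the signal, so we retain it.

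### *2.3 Observation Equation Formulation*

An ephemeris supplies a position $\tilde{\mathbf x}(t)$, interpolated to be continuous and piecewise smooth, and a velocity $\tilde{\mathbf v}(t)$. The velocity need not equal $d\tilde{\mathbf x}/dt$. Instead of inserting these into (7), we use

$$\tilde\Lambda_S=\tilde W(\tilde{\mathbf x},t)+\tilde{\mathbf v}\cdot\frac{d\tilde{\mathbf x}}{dt}-\frac{\tilde v^2}{2} \tag{9}$$

This is the phase-space form of the Lagrangian in classical mechanics [21]. It equals $\Lambda_S$ when the inputs are exact. For ground clocks we use (7) directly. The residual and the single-station estimator are

$$Z=\frac{c^2[Y(T)-Y(0)]}{T}+\langle\tilde\Lambda_S-\tilde\Lambda_A\rangle-\frac{\langle Q_S-Q_A\rangle}{c^2},\qquad \hat\alpha=\frac{Z}{\Delta U} \tag{10}$$

Write $h=U-\tilde U$ for the error of the potential model, and $\langle h\rangle_S$ for its mean along the ephemeris. Subtracting (8) gives

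$$Z=\alpha\,\Delta U+h(\mathbf x_A)-\langle h\rangle_S+E_{orb}+E_{tide}+E_{clk}+E_{link} \tag{11}$$

where the last four terms are the ephemeris, tide, clock and link errors in potential units. Products of $\alpha$ with model errors are neglected throughout.

Now suppose that clock A is also compared with clocks at $K$ ground sites $\mathbf x_j$, for example by fibre. One transportable clock can make these ties in turn, before or after the campaign. If $y_j$ is the measured rate of clock A minus that of clock $j$, equation (6) gives

$$Z_j=c^2y_j+\tilde\Lambda_A-\tilde\Lambda_j=\alpha(U_j-U_A)+h(\mathbf x_j)-h(\mathbf x_A)+e_j \tag{12}$$

where $e_j$ is the error of the tie. The network estimator is

$$\hat\alpha_K=\frac{Z+K^{-1}\sum_jZ_j}{\Delta U_K},\qquad \Delta U_K=\frac1K\sum_jU_j-\langle U_S\rangle \tag{13}$$

The term $h(\mathbf x_A)$ cancels between (11) and (12), leaving

$$\Delta U_K(\hat\alpha_K-\alpha)=G+\frac1K\sum_je_j+E_{orb}+E_{tide}+E_{clk}+E_{link} \tag{14}$$

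where

$$G=\frac1K\sum_jh(\mathbf x_j)-\langle h\rangle_S \tag{15}$$

Because $\alpha$ is retained in (12), the ties do not presuppose the law under test.

## 3 Error sources

### *3.1 Errors Affecting Laser Propagation Time*

The group refractivity of standard air is proportional to $\sum_i a_i(k_i+\sigma^2)/(k_i-\sigma^2)^2$. Here $\sigma$ is the wavenumber in μm$^{-1}$, and $(a_i,k_i)=(5792105,\,238.0185)$ and $(167917,\,57.362)$ [22]. At 532 nm the two terms are 25446 and 3529, with logarithmic derivatives 0.0895 and 0.3786. Their weighted mean is $\kappa=0.125$.

We take a zenith delay $L_z=2.3$ m. At the cutoff elevation $\varepsilon=15^\circ$, we have $D\approx1180$ km, $L\approx8.8$ m and $|\dot D|\lesssim6.7$ km/s. The atmospheric terms in (5) then have the following sizes:

(i) The dispersive term reaches 0.08 ps.

(ii) Snell's law displaces the ray sideways by $L_z\cos\varepsilon/\sin^2\varepsilon\approx33$ m. The area between ray and chord is therefore $\mathcal A\approx2\times10^7\ \mathrm{m^2}$. By Stokes' theorem it contributes at most $2\Omega\mathcal A/c^2\approx0.03$ ps.

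(iii) A wind of 50 m/s contributes about $2VL/c^2\approx0.01$ ps.

Thus $|C_{atm}|\lesssim0.05$ ps even if it is left uncorrected, and a tropospheric model error of several millimetres changes $C$ by less than 1 fs. Non-stationarity would add 0.05 ps only if the delay along a fixed ray changed at about 4 mm/s.

Although small, the dispersive term biases any estimate formed within a pass. Approximate the pass by a circular orbit of radius $r$ and angular rate $\omega=1.08\times10^{-3}\ \mathrm{s^{-1}}$ relative to a spherical Earth of radius $R_E$. Measure $t$ from culmination, where the geocentric separation is $\psi_0$. Then $D^2=R_E^2+r^2-2R_Er\cos\psi_0\cos\omega t$. With $L\simeq L_z/\sin\varepsilon$,

$$\frac{\kappa L\dot D}{c^2}\simeq\frac{\kappa L_zR_Er\,\omega\cos\psi_0}{c^2\,D\sin\varepsilon}\,\sin\omega t \tag{16}$$

Above the cutoff, $\psi_0$ and $|\omega t|$ are below 0.17 rad, and $D\sin\varepsilon$ lies between 304 and 400 km. Equation (16) is therefore $t$ times a factor between about $4.0\times10^{-16}$ and $5.3\times10^{-16}$. Omitting it shifts the estimate from a complete pass by

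$$\delta\alpha\approx+(1.0\text{ to }1.3)\times10^{-5} \tag{17}$$

The sign is the same for every pass, so averaging does not reduce it. On real data, this bias would exceed twice the uncertainty quoted in [11]. In (10), the same omission changes $\hat\alpha$ by less than $2\times10^{-9}$.

### *3.2 Errors Affecting Clock Operation*

Let $\mathbf x(t)$ and $\mathbf v(t)$ describe the true motion of the space clock, with $\dot{\mathbf v}=\nabla W+\mathbf f$. The acceleration $\mathbf f$ includes drag, thrust, structural forces and relativistic corrections. Define

$$\boldsymbol\xi=\tilde{\mathbf x}-\mathbf x,\qquad\boldsymbol\eta=\tilde{\mathbf v}-\mathbf v,\qquad\mathbf w=\frac{d\tilde{\mathbf x}}{dt}-\tilde{\mathbf v} \tag{18}$$

The mismatch $\mathbf w$ can be computed from the ephemeris, and $\dot{\boldsymbol\xi}=\mathbf w+\boldsymbol\eta$. Direct expansion gives

$$\tilde{\mathbf v}\cdot\frac{d\tilde{\mathbf x}}{dt}-\frac{\tilde v^2}{2}=\frac{v^2}{2}+\mathbf v\cdot\dot{\boldsymbol\xi}+\boldsymbol\eta\cdot\mathbf w+\frac{\eta^2}{2} \tag{19}$$

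Taylor's theorem and the equation of motion give

$$W(\tilde{\mathbf x},t)-W(\mathbf x,t)=(\dot{\mathbf v}-\mathbf f)\cdot\boldsymbol\xi+\mathcal R,\qquad|\mathcal R|\le\tfrac12\Gamma\xi^2 \tag{20}$$

where $\Gamma=3\times10^{-6}\ \mathrm{s^{-2}}$ bounds the gravity gradient along the orbit. The terms $\mathbf v\cdot\dot{\boldsymbol\xi}$ and $\dot{\mathbf v}\cdot\boldsymbol\xi$ form a total derivative, so

$$E_{orb}=\frac{[\mathbf v\cdot\boldsymbol\xi]_0^T}{T}+\left\langle-\mathbf f\cdot\boldsymbol\xi+\boldsymbol\eta\cdot\mathbf w+\frac{\eta^2}{2}+\mathcal R\right\rangle \tag{21}$$

This identity needs no dynamical or statistical model of the ephemeris errors.

We allow $\xi\le0.5$ m and $\eta\le5$ mm/s, five times the values in [11]. We also take $w\le0.05$ m/s, $v\le7.8$ km/s and $\langle|\mathbf f|\rangle\le10^{-3}\ \mathrm{m/s^2}$. For $T\ge30$ days,

$$|E_{orb}|\le(3.01+0.50+0.25+0.02)\times10^{-3}\ \mathrm{m^2/s^2}<B=0.004\ \mathrm{m^2/s^2} \tag{22}$$

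This corresponds to about $10^{-9}$ in $\alpha$. With direct use of (7), a persistent along-track velocity error of 1 mm/s would contribute $2\times10^{-6}$.

The clocks of [11] have white frequency noise with Allan deviations $2\times10^{-15}/\sqrt\tau$ and $1\times10^{-15}/\sqrt\tau$. Their phase difference is a Wiener process of variance $qt$, with $q=5\times10^{-30}$ s. It contributes $c^4q/T$ to the variance of $E_{clk}$.

### *3.3 Errors of the Gravitational Potential*

The static model error $h$ is harmonic outside the Earth and vanishes at infinity. Errors in atmospheric and time-varying masses are counted in $E_{tide}$ and $e_j$. Let $s_A$ and $s_S$ bound the root-mean-square (rms) value of $h$ on the ground and on the orbit.

Draw the sites from a probability distribution $\rho$ on the surface, independently of each other and of $h$. For fixed $h$, the mean of $G$ is $\int h\,d\rho-\langle h\rangle_S$ and its variance is at most $K^{-1}\int h^2d\rho$. Therefore

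$$\mathbb E\,G^2\le\frac{s_A^2}{K}+\mathbb E\left(\int h\,d\rho-\langle h\rangle_S\right)^2 \tag{23}$$

The last term does not decrease with $K$. We give two choices of $\rho$ that make it small.

**Global design.** Let $\Sigma$ be the actual land and sea surface, assumed regular for the Dirichlet problem. For a continuous function $g$ on $\Sigma$, let $H_g$ be its exterior harmonic extension that vanishes at infinity. The map $g\mapsto\langle H_g\rangle_S$ is linear, and it is positive by the maximum principle. The Riesz representation theorem thus gives a positive measure $\lambda$ on $\Sigma$ with

$$\langle H_g\rangle_S=\int_\Sigma g\,d\lambda \tag{24}$$

This is the harmonic measure averaged along the orbit, also called the balayage of the orbit [18]. It depends only on geometry. For a sphere, its density at $\mathbf y$ is the mean Poisson kernel $\langle(r^2-R_E^2)/(4\pi R_E|\tilde{\mathbf x}-\mathbf y|^3)\rangle$.

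Its total mass is $m=\langle H_1\rangle_S\le1$. The Earth contains the geocentric ball of radius $R_0=6356$ km, so the maximum principle gives $H_1\ge R_0/r$. For $r\le6830$ km it follows that $0\le1/m-1\le0.075$.

Choose $\rho=\lambda/m$. Since $h$ is the harmonic extension of its surface values, equation (24) gives $\int h\,d\rho=\langle h\rangle_S/m$. Equation (23) becomes

$$\mathbb E\,G^2\le\frac{s_A^2}{K}+(0.075\,s_S)^2 \tag{25}$$

This holds for every interior mass distribution and every spatial correlation of the model error. The ground error has become pure sampling noise, and the orbital error is reduced by a factor of at least 13.

**Continental design.** The global design needs sites at sea. Sites on land suffice if the long wavelengths of the model are accurate. For this case we adopt the usual spherical, isotropic error model. Its harmonic degrees $\ell$ are uncorrelated and have surface variances $\sigma_\ell^2$, with

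$$\sum_\ell\sigma_\ell^2\le s_A^2,\qquad\sum_{1\le\ell\le\ell_0}\sigma_\ell^2\le s_{low}^2 \tag{26}$$

Let $\rho$ be uniform on a cap of angular radius $\theta$. The cap mean of a harmonic of degree $\ell\ge1$ is its central value multiplied by Pellinen's smoothing factor

$$b_\ell=\frac{1}{1-\cos\theta}\int_{\cos\theta}^1P_\ell(x)\,dx=\cot\frac\theta2\;\frac{\sin\theta\,P_\ell'(\cos\theta)}{\ell(\ell+1)} \tag{27}$$

where the second equality follows from Legendre's equation. The addition theorem at zero separation gives $[\sin\theta\,P_\ell'(\cos\theta)]^2\le\ell(\ell+1)/2$. Hence

$$|b_\ell|\le\min\left\{1,\ \frac{\cot(\theta/2)}{\sqrt{2\ell(\ell+1)}}\right\} \tag{28}$$

The orbital mean of degree $\ell$ has rms at most $\sigma_\ell\zeta^{\ell+1}$, where $\zeta=R_E/r_{min}$. Degree $\ell\ge1$ therefore contributes at most $\sigma_\ell^2(|b_\ell|+\zeta^{\ell+1})^2$ to the last term of (23). Degree zero contributes $\sigma_0^2(1-\langle R_E/r\rangle)^2$. Summing over degrees gives

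$$\mathbb E\,G^2\le\frac{s_A^2}{K}+(0.075\sigma_0)^2+4s_{low}^2+s_A^2\left[\frac{\cot(\theta/2)}{\sqrt{2(\ell_0+1)(\ell_0+2)}}+\zeta^{\ell_0+2}\right]^2 \tag{29}$$

where $\sigma_0=0.13\ \mathrm{m^2/s^2}$ corresponds to the relative uncertainty $2\times10^{-9}$ of the geocentric gravitational constant [23].

## 4 Precision evaluation

### *4.1 Setup*

Table 1 lists the inputs, taken from [11]. Both clocks are assumed to run continuously. Apart from $E_{orb}$, which obeys (22), errors of different origin have zero mean and are mutually uncorrelated. The potential and tide errors may have any correlation in time, and in particular may be constant.

**Table 1. Error budget**

| Quantity | Symbol | Value |
|---|---|---|
| Campaign length | $T$ | 30 days |
| Clock noise | $q$ | $5\times10^{-30}$ s |
| Ground potential (rms) | $s_A$ | 0.5 m²/s² |
| Orbital potential (rms) | $s_S$ | 0.3 m²/s² |
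| Tide (rms) | $s_T$ | 0.1 m²/s² |

Let $u$ bound the rms systematic frequency offset between the clocks. The budget of [11] has $u=0$.

Let $d$ bound the rms change of the link error between the two end passes. A constant delay has no effect. The published link stability extends only to one day, so we consider three readings of it:

(i) The hardware delay stays at its one-day level of 0.8 ps. Adding 0.1 ps of short-term noise and 0.05 ps for the atmosphere gives less than 1 ps per pass, so $d=2$ ps. This is our reference case.

(ii) The delay performs a random walk. A walk of variance $q_Lt$ has time variance $q_L\tau/6$, so $d=0.8\sqrt{6\times30}$ ps, which we round up to 10.8 ps.

(iii) The entire 43 ps system error of [11] drifts in the least favourable way, so $d=86$ ps.

### *4.2 One Ground Station*

The rms of a time average cannot exceed the largest instantaneous rms. Applying this to (11), adding uncorrelated terms in quadrature and adding $E_{orb}$ linearly gives

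$$\sqrt{\mathbb E(\hat\alpha-\alpha)^2}\le\frac{S+B}{\Delta U} \tag{30}$$

where

$$S^2=s_A^2+s_S^2+s_T^2+c^4\left(u^2+\frac qT+\frac{d^2}{T^2}\right) \tag{31}$$

Although (10) uses only two passes, no other use of the clock comparisons can guarantee appreciably more. To prove this, we choose one admissible error model. The ephemeris is exact, and the potential, tide and clock offsets are independent Gaussian constants of the largest allowed variance. The link error is a linear drift with a Gaussian slope of rms $d/T$.

We also grant the analyst a continuous record, of which any set of passes is a subset. The residual phase $X$ then obeys

$$dX=[\alpha z(t)+b]\,dt+\sqrt q\,d\mathcal W,\qquad z=\frac{U_A-U_S}{c^2} \tag{32}$$

where $\mathcal W$ is a standard Wiener process and $b$ is Gaussian with variance $S^2/c^4-q/T$.

The likelihood depends on the data only through $[X(T)-X(0)]/T$ and $\int_0^T(z-\langle z\rangle)\,dX$. These two Gaussian statistics are independent, because $z-\langle z\rangle$ integrates to zero. The first has mean $\alpha\Delta U/c^2$ and variance $S^2/c^4$. The second has mean $\alpha Ts_U^2/c^4$ and variance $qTs_U^2/c^4$, where $s_U$ is the rms variation of $U_A-U_S$ about its mean. The Fisher information is therefore

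$$I=\frac{\Delta U^2}{S^2}+\frac{Ts_U^2}{qc^4} \tag{33}$$

The van Trees inequality [24] bounds the prior-averaged mean square error of any estimator from below by $1/(I+I_0)$, where $I_0$ is the Fisher information of the prior. The prior $a^{-1}\cos^2(\pi\alpha/2a)$ on $[-a,a]$ has $I_0=\pi^2/a^2$. Every estimator $\check\alpha$, including biased and nonlinear ones, thus satisfies

$$\sup_{|\alpha|\le a}\sqrt{\mathbb E(\check\alpha-\alpha)^2}\ge\left(\frac{\Delta U^2}{S^2}+\frac{Ts_U^2}{qc^4}+\frac{\pi^2}{a^2}\right)^{-1/2} \tag{34}$$

We set $a=2.5\times10^{-5}$, the present experimental uncertainty. We take $s_U\le9\times10^4\ \mathrm{m^2/s^2}$, which corresponds to an rms altitude variation of about 10 km. In the reference case $S=0.609\ \mathrm{m^2/s^2}$. Table 2 gives both bounds.

**Table 2. Bounds on the rms error of $\alpha$ with one station, in units of $10^{-7}$**

| $T$ | $d$ | $u$ | Upper bound (30) | Lower bound (34) |
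|---|---|---|---|---|
| 30 days | 2 ps | 0 | **1.67** | **1.64** |
| 30 days | 10.8 ps | 0 | 1.95 | 1.91 |
| 30 days | 86 ps | 0 | 8.3 | 7.0 |
| 365 days | 86 ps | 0 | 1.76 | 1.59 |
| 30 days | 2 ps | $2\times10^{-17}$ | 5.2 | 4.8 |

Suppose that every error vanishes except the ground potential error and the clock noise. Equation (34) still gives $1.39\times10^{-7}$ for 30 days and $1.28\times10^{-7}$ for one year. Better tropospheric models and longer campaigns, proposed in [11] as a route to the $10^{-8}$ level, therefore do not suffice on these time scales.

### *4.3 Network of Ground Sites*

The network requires inputs beyond Table 1. We assume that the potential model has the same rms accuracy $s_A$ over the sites as at Xi'an. Each tie has an independent error of $0.4\ \mathrm{m^2/s^2}$, or $4.5\times10^{-18}$. All ties share a further error of $0.1\ \mathrm{m^2/s^2}$ from the reference frame and clock calibration. For comparison, two optical clocks have been compared at $2.08\times10^{-18}$ over 1350 km of fibre [25].

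For the continental design we take $\theta=10^\circ$, $\ell_0=100$ and $\zeta=6371/6711$. We also require $s_{low}=0.02\ \mathrm{m^2/s^2}$, or 2 mm of geoid height, from the satellite-derived part of the model (see [26] for such models). The square bracket in (29) is then 0.085, and

$$\mathbb E\,G^2\le\left(\frac{0.25}{K}+0.0035\right)\mathrm{m^4/s^4} \tag{35}$$

The gravitational potential exceeds $6.246\times10^7\ \mathrm{m^2/s^2}$ everywhere on the surface. Hence $\Delta U_K\ge3.58\times10^6\ \mathrm{m^2/s^2}$ for any choice of sites. Table 3 evaluates (14) in the same way as (30).

**Table 3. Error contributions in m²/s², for $T=30$ days, $d=2$ ps and $u=0$**

| Source | One station | Global, $K=25$ | Continental, $K=25$ |
|---|---|---|---|
| Potential model | 0.583 | 0.103 | 0.117 |
| Ties | none | 0.128 | 0.128 |
| Tide | 0.100 | 0.100 | 0.100 |
| Clock noise | 0.125 | 0.125 | 0.125 |
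| Link | 0.069 | 0.069 | 0.069 |
| Quadrature sum | 0.609 | 0.240 | 0.246 |
| Ephemeris, added linearly | 0.004 | 0.004 | 0.004 |
| **Bound on the rms error of $\alpha$** | $\mathbf{1.67\times10^{-7}}$ | $\mathbf{6.9\times10^{-8}}$ | $\mathbf{7.0\times10^{-8}}$ |

For general $K$, both designs satisfy

$$\sqrt{\mathbb E(\hat\alpha_K-\alpha)^2}\le\frac{\sqrt{0.044+0.41/K}+0.004}{3.58\times10^6} \tag{36}$$

Three sites give $1.2\times10^{-7}$, already below the single-station limit. Six sites give $9.5\times10^{-8}$.

### *4.4 Result and Precision Analysis*

In the reference case, the single-station bound improves on the $4.7\times10^{-6}$ of [11] by a factor of 28, with no additional hardware. The factor is 24 for a random-walk link delay and exceeds 5 for the least favourable drift.

The reference bound is also below both figures quoted for the microwave link [12], although that study assumed a ground potential error of only $0.1\ \mathrm{m^2/s^2}$. With that value, (30) gives $1.0\times10^{-7}$.

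The network bound improves on [11] by a factor of 67. It lies below the $10^{-7}$ level projected in [13] while using the pulsed link already on board. Proposed missions in highly eccentric orbits aim at $10^{-9}$ [27], but they require new spacecraft and are outside this comparison.

These figures are forecasts conditional on the stated budget, and two conditions matter most in practice. First, the clock phase must be continuous. If another oscillator with white frequency noise bridges interruptions, $q$ in (31) must be replaced by its time average.

Second, a constant frequency offset of the space clock is nearly indistinguishable from $\alpha$, and the network does not remove it. At the design uncertainty of $2\times10^{-17}$ quoted for the CSS clock [28], the last row of Table 2 applies. Our estimator then reaches $5.2\times10^{-7}$, and no analysis can guarantee less than $4.8\times10^{-7}$. Keeping the 25-site result below $10^{-7}$ requires this offset to be known to about $2.8\times10^{-18}$.

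## 5 Conclusion

We have derived a CLT observation equation that includes air dispersion and the $c^{-4}$ clock rate. It is insensitive to tropospheric model errors and to ephemeris errors of arbitrary time dependence. On the error budget of [11], with a link delay stable to 1 ps, it determines $\alpha$ to $1.67\times10^{-7}$ in 30 days. This is within 2% of the best precision that any single-station estimator can guarantee.

That limit is set mainly by the ground potential. Tying the station to sites drawn from the harmonic measure of the orbit turns this error into sampling noise, for any mass distribution of the Earth. A continental version achieves nearly the same result when the long wavelengths of the model are accurate. With 25 sites, either design gives $7.0\times10^{-8}$ or better, provided the systematic offset of the space clock is negligible.

Finally, any analysis that estimates the clock rate within single passes must include the dispersive term in (5). Otherwise it will show a false violation of about $10^{-5}$.

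**Data availability statement**

No data were generated and no simulations were run. All numerical results are evaluations of the formulas in the text.
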